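# Scale Functions for Planar Diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regular diffusion on the line is a local martingale in its natural scale. We prove the same in the plane. Every regular Feller diffusion on $\mathbb R^2$ is mapped, by a homeomorphism onto an open subset of the plane, to a killed continuous local martingale. Killing and explosion are allowed, and nothing is assumed about the generator. After a time change the process is an autonomous semimartingale whose characteristics are those of the symbol $a(y)+\frac12\xi'Q(y)\xi$. In dimension three such coordinates can fail to exist, even locally.

## 1. Introduction

Let $X$ be a regular diffusion on an open interval. By the theory of Feller and of Itô and McKean [11], it is described by a scale function $s$, a speed measure $m$ and a killing measure $k$. Formally, its generator is
$$
\mathcal Au=\frac{d}{dm}\frac{du}{ds}-u\,\frac{dk}{dm}.
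$$
No smoothness is assumed, and $X$ need not be a semimartingale. Yet $s$ is a homeomorphism, and $s(X)$ is a continuous local martingale until it is killed. On the line, the passage from Markov processes to semimartingales is thus only a choice of coordinate.

In higher dimensions one usually assumes that $C_c^\infty(\mathbb R^d)$ lies in the domain of the generator. The generator then has a symbol, which for a process without jumps inside $\mathbb R^d$ reads
$$
q(x,\xi)=a(x)-i\ell(x)'\xi+\tfrac12\xi'Q(x)\xi. \tag{1}
$$
Schnurr [16] showed that a Feller process with such a domain is a semimartingale with killing. Its characteristics, including a fourth one which compensates the killing, are time integrals of the coefficients of the symbol.

The assumption on the domain is destroyed by most homeomorphisms of the state space, while the Feller property is not. One would like to know whether it hides a real restriction. Does every non-degenerate diffusion have coordinates in which it is a semimartingale, or even a local martingale?

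The general theory of Skorokhod [17] and of Çinlar, Jacod, Protter and Sharpe [5] provides many functions $u$ for which $u(X)$ is a semimartingale. It does not provide $d$ of them that form a chart. Bony [3] recovers a differential operator from the harmonic functions, but assumes that they are smooth.

In the plane, harmonic charts are known in special cases. For the Laplacian there is the theorem of Radó, Kneser and Choquet (see [6]). Alessandrini and Nesi [1] and Bauman, Marini and Nesi [2] extended it to uniformly elliptic equations in divergence form with measurable coefficients. For random walks on planar graphs there is the theorem of Tutte [19], extended to non-reversible walks by Floater [9]. We know of no such result for general planar diffusions.

We show that the answer is positive in the plane (Theorem 2.3). No symmetry, ellipticity bound or reference measure is required. We also show that scale functions need not exist in dimension three (Theorem 2.6).

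The classical planar proofs use gradients, unique continuation or quasiconformal maps, none of which is available here. We use winding numbers and optional stopping instead. One step, Lemma 4.4, is a continuous version of Tutte's use of the non-planarity of $K_{3,3}$.

A *domain* is a connected open set, and $B_r$ is the open disc of radius $r$ about $0$. We write $U\Subset G$ if $U$ is open and $\overline U$ is a compact subset of $G$. We identify $\mathbb R^2$ with $\mathbb C$, and $e\cdot z$ is the Euclidean scalar product. The exit time $\tau_G=\inf\{t\ge0:X_t\notin G\}$ and the hitting time $T_V$ refer to whichever process is under discussion.

Section 2 contains the definitions and the main results, Section 3 some complements and examples, and Section 4 the proofs.

## 2. Definitions and Main Results

A Feller process on $\mathbb R^d$ is given by a strongly continuous sub-Markovian semigroup on $C_0(\mathbb R^d)$. We realize it with càdlàg paths in the one-point compactification $\mathbb R^d\cup\{\partial\}$ and denote its lifetime by $\zeta$.

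**Definition 2.1.** A *Feller diffusion* is a Feller process whose paths are continuous on $[0,\zeta)$. It is *regular* if
$$
\mathbb P^x(T_V<\tau_G)>0 \tag{R}
$$
for every domain $G$, every $x\in G$ and every non-empty open $V\subseteq G$.

For $d=1$, (R) is the usual notion of regularity. The class of regular Feller diffusions is invariant under homeomorphisms of $\mathbb R^d$.

Following [16], we separate two ways of dying. If $\zeta<\infty$ and $X_{\zeta-}\in\mathbb R^d$, the process is *killed*, and we put $\zeta^\Delta=\zeta$. If $\zeta<\infty$ and $X_{\zeta-}=\partial$, it *explodes*, and we put $\zeta^\infty=\zeta$. Each of the two times is $+\infty$ otherwise.

Let $\widehat X$ be the path frozen at $X_{\zeta-}$ from time $\zeta^\Delta$ on. It is continuous on $[0,\zeta^\infty)$. Let $\sigma_n$ be its exit time from the open ball of radius $n$.

**Definition 2.2.** A *scale function* is a continuous injective map $\Phi:\mathbb R^d\to\mathbb R^d$ such that $\Phi(\widehat X_{t\wedge\sigma_n})$ is a $\mathbb P^x$-martingale for all $n$ and $x$.

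By invariance of domain, a scale function is a homeomorphism onto an open set $E$. In the notation of [16], $\Phi(X)=M+K$, where $M=\Phi(\widehat X)$ is a continuous local martingale up to explosion and $K$ is the killing process. Here explosion means leaving every compact subset of $E$.

**Theorem 2.3.** *Every regular Feller diffusion on $\mathbb R^2$ has a scale function.*

Thus the first and third characteristics of $\Phi(X)$ vanish. A change of time brings the other two into the form of the autonomous semimartingales of [16].

**Corollary 2.4.** *Let $X$ be a regular Feller diffusion on $\mathbb R^2$ with scale function $\Phi$. There are a continuous additive functional $H$, strictly increasing on $[0,\zeta)$, and measurable functions $a\ge0$ and $Q$ on $E$, with $Q$ positive semidefinite and $a+\operatorname{tr}Q=1$, such that the following holds. For every starting point, $Z_t=\Phi(X_{H^{-1}(t)})$ is a semimartingale with killing whose characteristics, up to its lifetime, are*
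$$
A_t=\int_0^ta(Z_s)\,ds,\qquad B=0,\qquad C_t=\int_0^tQ(Z_s)\,ds,\qquad \nu=0 .
$$

These are the characteristics belonging to (1) with $\ell=0$. In other words, up to a homeomorphism and a time change, $X$ is a weak solution of $dZ=Q^{1/2}(Z)\,dW$, killed at rate $a(Z)$.

Locally the coordinates are explicit. Let $Y$ be the process obtained by restarting $X$ at $X_{\zeta-}$ each time it is killed. This piecing out yields a strong Markov process with continuous paths [10, 14], and $X$ is its first life. Without killing, $Y=X$.

**Theorem 2.5.** *Let $X$ be a regular Feller diffusion on $\mathbb R^2$, let $D$ be a Jordan domain, and let $g$ be a homeomorphism of $\partial D$ onto the unit circle. Then*
$$
x\mapsto\mathbb E^x g(Y_{\tau_D})
$$
*is a homeomorphism of $D$ onto an open subset of the plane.*

The results cannot be extended to space.

**Theorem 2.6.** *There is a conservative regular Feller diffusion $X$ on $\mathbb R^3$ with the following property. If $U$ is an open set containing $0$ and $\Phi:U\to\mathbb R^3$ is continuous and injective, then for some starting point in $U$ the process $\Phi(X)$ is not a local martingale on $[0,\tau_U)$.*

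**Remarks 2.7.** (a) We do not claim that $(a,Q)$ determines the law of $Z$. For symbols in general, uniqueness in law is a separate question (cf. [12]).

(b) Theorem 2.6 excludes local martingale coordinates. We leave open whether every regular Feller diffusion in dimension $d\ge3$ is at least a semimartingale in some coordinates.

## 3. Complementary Results and Examples

The proofs give two further facts about regular Feller diffusions in the plane. First, bounded harmonic functions are automatically continuous (Lemma 4.1), although the strong Feller property is not assumed. Second, for the scale function that we construct, each component $e\cdot\Phi(X)$ leaves its initial value immediately, from every starting point (Step 1 of Proposition 4.6).

**Example 3.1** ('rough medium'). Let $w$ be a Muckenhoupt $A_2$ weight on $\mathbb R^2$, and consider the diffusion generated by $w^{-1}\operatorname{div}(w\nabla\,\cdot\,)$. Volume doubling and the Poincaré inequality hold [8], and hence so does the parabolic Harnack inequality [18]. The process is therefore a regular Feller diffusion. The weight may be unbounded in every open set, so the uniformly elliptic theory does not apply even locally. By Theorem 2.3 the process has a scale function.

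**Example 3.2** ('a dangerous line'). Kill planar Brownian motion at a rate given by its local time $L$ on a line. The identity is a scale function, but the fourth characteristic $L$ is singular in time. With $H_t=L_t+2t$ one gets $a=1$, $Q=0$ on the line and $a=0$, $Q=\frac12I$ elsewhere. So the time change in Corollary 2.4 is needed.

**Example 3.3** ('uniform motion'). For $X_t=x+te_1$, a function that makes $X$ a local martingale is constant on horizontal lines. Hence (R) cannot simply be dropped.

**Example 3.4** ('the disc'). Transport Brownian motion in the unit disc, dying at the boundary, to $\mathbb R^2$ by a homeomorphism. Its scale functions correspond to injective harmonic maps of the disc. By a theorem of Radó (see [6]), none of them is onto. As on the line, one cannot require $E=\mathbb R^2$.

## 4. Proofs of the Main Results

Until the proof of Theorem 2.6, $X$ is a regular Feller diffusion on $\mathbb R^2$. We begin with three consequences of (R).

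**(P1)** With positive probability, $X$ follows a given polygonal line from its starting point to within a given distance. To see this, cover the line by a chain of small overlapping discs and use (R) and the strong Markov property in each.

In particular, let a domain $G$ contain the starting point and an open annulus. With positive probability, $X$ makes a *circuit* in the annulus before $\tau_G$, that is, a closed subpath which winds around the centre. It suffices to follow a line that goes around once and crosses itself transversally.

**(P2)** $X$ leaves its starting point $x$ immediately. Otherwise, by the zero-one law, $T=\inf\{t:X_t\ne x\}$ is a.s. positive. On $\{T<\zeta\}$ we have $X_T=x$, which contradicts the strong Markov property. So $X$ would never visit another point, contrary to (R).

**(P3)** Let $G$ be bounded and open. There are $c,t_0>0$ such that, from every $x\in\overline G$, the process visits $\mathbb R^2\setminus\overline G$ before time $t_0$ with probability at least $c$. Indeed, take a non-zero $f\in C_c$ with $0\le f\le 1$, supported off $\overline G$. By (R), for each $x$ there is $t$ with $\mathbb E^xf(X_t)>0$. Now use the Feller property and the compactness of $\overline G$.

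It follows that $\tau_{\overline G}$ has exponential tails for $X$, uniformly in $x$. It also follows that $Y$ leaves $\overline G$ in finite time, after finitely many restarts.

Put $H_Gf(x)=\mathbb E^xf(Y_{\tau_G})$. A continuous function $v$ on an open set $G$ is *harmonic* if $v=H_Uv$ on $U$ for every $U\Subset G$. Equivalently, $v(Y_{t\wedge\tau_U})$ is a martingale for all such $U$.

### Harmonic functions

**Lemma 4.1.** *If $G$ is bounded and open and $f$ is bounded and Borel, then $H_Gf$ is continuous, and hence harmonic, on $G$.*

*Proof.* Assume $0\le f\le1$ and put $v=H_Gf$. This is a Borel function. In this proof all stopping times refer to $X$.

*Step 1: continuity along paths.* Every bounded martingale of the filtration of $X$ is continuous on $[0,\zeta)$. For terminal values $\prod_j f_j(X_{t_j})$, with $f_j$ continuous on the compactification, this follows from the Feller property. The general case follows by density and Doob's inequality.

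Let
$$
\eta=f(X_{\tau_G})1_{\{\tau_G<\zeta\}}+v(X_{\zeta-})1_{\{\tau_G=\zeta\}}.
$$
For each stopping time $T$ we have $v(X_T)=\mathbb E^x[\eta\mid\mathcal F_T]$ on $\{T<\tau_G\}$. By the optional section theorem, $t\mapsto v(X_t)$ is a.s. continuous on $[0,\tau_G)$.

*Step 2: a good circuit.* Fix $x\in G$. Choose a disc $B\Subset G$ centred at $x$ such that $\tau_B=\tau_{\overline B}$ $\mathbb P^x$-a.s. By monotonicity in the radius, this excludes only countably many radii.

By (P1) and Step 1, there is a circuit around $x$ in $B$ along which $v$ is continuous. Let $\Gamma$ be its range. A continuous map of a compact interval onto $\Gamma$ is a quotient map, so $v|_\Gamma$ is continuous. Let $U\subseteq B$ be the component of $\mathbb R^2\setminus\Gamma$ that contains $x$.

Let $x_n\to x$ with $v(x_n)\to\limsup_{y\to x}v(y)$. Put $\mu_n=\mathbb P^{x_n}(X_{\tau_U}\in\cdot\,,\ \tau_U<\zeta)$. These measures live on $\Gamma$, and we may assume $\mu_n\to\mu$ weakly. Then
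$$
v(x_n)\le\mu_n(v)+\mathbb P^{x_n}(\tau_U=\zeta),\qquad \mu_n(v)\to\mu(v). \tag{2}
$$

*Step 3: $\mu(v)\le v(x)$.* Let $P^B_t$ be the semigroup of $X$ killed at $\tau_B$, and let $R=\int_0^\infty P_t^B\,dt$. The laws $\mathbb P^y$ depend weakly continuously on $y$ in the Skorokhod topology [7, Theorem 4.2.5]. At paths that are continuous before $\zeta$, the functional $\tau_B$ is lower semicontinuous and $\tau_{\overline B}$ is upper semicontinuous.

Let $\varphi\ge0$ be bounded and continuous. By the above and (P3), $R\varphi$ is lower semicontinuous on $B$ and continuous at $x$. The strong Markov property gives $\mu_n(R\varphi)\le R\varphi(x_n)$. Hence
$$
\mu(R\varphi)\le R\varphi(x).
$$
This is an inequality between two finite measures, so it extends to bounded Borel $\varphi\ge0$.

Take $\varphi=(v-P_t^Bv)/t$, which is non-negative on $B$. Then $R\varphi=t^{-1}\int_0^tP^B_sv\,ds$, and this tends to $v$ on $B$ as $t\downarrow0$, by Step 1. So $\mu(v)\le v(x)$.

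*Step 4: conclusion.* For every $t>0$ we have $\{\tau_U=\zeta\}\subseteq\{\zeta\le t\}\cup\{\tau_{\overline B}\ge t\}$. The probabilities of the last two events are upper semicontinuous in the starting point. By (2),
$$
\limsup_{y\to x}v(y)\le v(x)+\mathbb P^x(\zeta\le t)+\mathbb P^x(\tau_{\overline B}\ge t).
$$
Shrink $B$ to $x$, using (P2), and then let $t\downarrow0$. Thus $v$ is upper semicontinuous. The same holds for $1-v=H_G(1-f)$. $\square$

The next argument is classical in axiomatic potential theory (cf. [13]).

**Lemma 4.2.** *Let $v_n$ be harmonic on $B_n$, and suppose that the sequence is eventually bounded on each compact set. Then a subsequence converges locally uniformly to a harmonic function on $\mathbb R^2$.*

*Proof.* Fix a disc $G$ and a dense sequence $(x_j)$ in $G$. Put $\pi=\sum_j2^{-j}H_G(x_j,\cdot)$. By Lemma 4.1, $H_G(x,\cdot)\ll\pi$ for every $x\in G$.

A subsequence of $(v_n)$ converges weakly* in $L^\infty(\pi)$. Since $v_n=H_Gv_n$, it converges pointwise on $G$ to a function $v=H_Gf$. For $U\Subset G$, along this subsequence,
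$$
|v_n-v|\le H_U\Big(\sup_{m\ge n}|v_m-v|\Big)\quad\text{on }U.
$$
The right side is continuous on $U$ and decreases to $0$. By Dini's theorem the convergence is locally uniform. A diagonal argument finishes the proof. $\square$

### Untwisted maps

For a continuous map $\Phi:G\to\mathbb C$ on a domain $G$, consider the open set
$$
\Omega_\Phi=\{(e,s,t)\in S^1\times G\times G:\ e\cdot\Phi(s)>e\cdot\Phi(t)\}.
$$
We call $\Phi$ *untwisted* if $(s-t)/e$ has winding number zero along every loop in $\Omega_\Phi$. Equivalently, $(s-t)/e$ has a continuous argument $\Theta(e,s,t)$ on $\Omega_\Phi$. We call $\Phi$ *non-degenerate* if no function $e\cdot\Phi$, $e\in S^1$, is constant.

Loops are compact, so locally uniform limits of untwisted maps are untwisted. If $\Phi$ is untwisted, $p\in\mathbb C$ and $J$ is a symmetric positive definite matrix, then $J(\Phi-p)$ is untwisted. Indeed, a loop $e$ in $S^1$ and the loop $Je$ have the same winding number.

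**Lemma 4.3.** *For a disc $D$, the map $\Phi(x)=\mathbb E^xY_{\tau_D}$ is harmonic, non-degenerate and untwisted on $D$.*

*Proof.* Harmonicity is Lemma 4.1. On $\partial D$ we have $\Phi(z)=z$. Exit times from smaller concentric discs announce $\tau_D$, and $Y$ is continuous. By martingale convergence, $\Phi(Y_t)\to Y_{\tau_D}$ as $t\uparrow\tau_D$. So $\Phi(Y_{t\wedge\tau_D})$ is a bounded continuous martingale.

By (P1), the exit point has full support in $\partial D$. Hence $\Phi$ is non-degenerate.

Fix $(e,s,t)\in\Omega_\Phi$ and put $v=e\cdot\Phi$. Call two paths $\gamma^+,\gamma^-:[0,1]\to\overline D$ an *admissible pair* if they start at $s$ and $t$ respectively, end on $\partial D$, and satisfy
$$
\inf v\circ\gamma^+>\sup v\circ\gamma^-.
$$
Such pairs exist. If $c<v(s)$, optional stopping shows that, with positive $\mathbb P^s$-probability, $v(Y)$ stays above $c$ on $[0,\tau_D]$. A sample path gives $\gamma^+$, and $\gamma^-$ is found in the same way.

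The two paths are disjoint. So $(\gamma^+(r)-\gamma^-(r'))/e$ has a continuous argument on the square $[0,1]^2$. At $(1,1)$ this number has positive real part, because $\Phi$ is the identity on $\partial D$. Normalize the argument to lie in $(-\pi/2,\pi/2)$ there, and let $\Theta(e,s,t)$ be its value at $(0,0)$.

We check that this does not depend on the pair. Given two admissible pairs, label them so that $\sup v\circ\gamma_1^-\le\sup v\circ\gamma_2^-$. Then $(\gamma_2^+,\gamma_1^-)$ is admissible too. It therefore suffices to change one path at a time.

Suppose that $\gamma^-$ is fixed, with endpoint $b$. Let $\lambda$ be $\gamma_1^+$ reversed, followed by $\gamma_2^+$. It avoids $\gamma^-$ and runs between points $a_1,a_2\in\partial D$. Take a continuous argument of $(\lambda(r)-\gamma^-(r'))/e$ on the square.

The set $(\overline D\setminus\{b\})-b$ lies in an open half-plane bounded by a line through $0$. Hence the values of this argument at $(a_1-b)/e$ and $(a_2-b)/e$ differ by less than $\pi$. Both numbers have positive real part. So if one value lies in $(-\pi/2,\pi/2)$, the other does too, and the two normalizations agree. Changing $\gamma^-$ is symmetric.

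Finally, an admissible pair stays admissible when $e$ is changed slightly and short segments are added at $s$ and $t$. Thus $\Theta$ is continuous. $\square$

Let $v$ be continuous and $\varepsilon>0$. An *$\varepsilon$-crossing* is a path from a point where $v=-\varepsilon$ to a point where $v=\varepsilon$, with $|v|<\varepsilon$ in between.

**Lemma 4.4.** *Let $\Phi$ be untwisted on $G$ and $v=e\cdot\Phi$. There are no pairwise disjoint $\varepsilon$-crossings $C_1,C_2,C_3$ in $G$ such that any two of them are joined by a path in $\{|v|<\varepsilon\}$ which avoids the third.*

*Proof.* Suppose that they exist. Let $z_i^\pm$ be the endpoints of $C_i$ and let $z_i$ be an intermediate point. For $\{i,j,k\}=\{1,2,3\}$ choose a path $\gamma_{ij}$ from $z_i$ to $z_j$ in $\{|v|<\varepsilon\}\setminus C_k$, with $\gamma_{ji}$ the reverse of $\gamma_{ij}$. Moving one coordinate at a time, form the loop of pairs $(s,t)$
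$$
(z_1,z_2)\to(z_3,z_2)\to(z_3,z_1)\to(z_2,z_1)\to(z_2,z_3)\to(z_1,z_3)\to(z_1,z_2).
$$
Its second half is its first half with $s$ and $t$ exchanged. On each half the argument of $s-t$ changes by the same odd multiple of $\pi$. So the winding number of $s-t$ is odd.

Now deform the loop by sliding each $z_i$ along $C_i$, to $z_i^+$ in the first coordinate and to $z_i^-$ in the second. At every stage the resting point lies on some $C_k$, and the moving point lies on $C_i\cup\gamma_{ij}\cup C_j$. They never meet, so the winding number is unchanged.

On the final loop, $v(s)>-\varepsilon=v(t)$ while $s$ moves, and $v(t)<\varepsilon=v(s)$ while $t$ moves. With $e$ held fixed, this is a loop in $\Omega_\Phi$ with non-zero winding number, a contradiction. $\square$

Crossings are supplied by optional stopping.

**Lemma 4.5.** *Let $v$ be harmonic on $G$, let $z\in U\Subset G$, and let $\varepsilon>|v(z)|$. Put $S=\sup_{t\le\tau_U}|v(Y_t)|$. If $U$ contains no $\varepsilon$-crossing through $z$, then*
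$$
\mathbb P^z(S>\varepsilon)\le\frac{|v(z)|}{\varepsilon}+\mathbb E^z\Big[\frac S\varepsilon;\ S\le\varepsilon\Big]. \tag{3}
$$

*Proof.* Let $T$ be the first time at which $|v(Y)|=\varepsilon$, and put $p^\pm=\mathbb P^z(T<\tau_U,\ v(Y_T)=\pm\varepsilon)$. If both were positive, two sample paths would form a crossing through $z$. So one of them vanishes, and
$$
|p^+-p^-|=p^++p^-\ge\mathbb P^z(S>\varepsilon).
$$
On the other hand,
$$
v(z)=\varepsilon(p^+-p^-)+\mathbb E^z[v(Y_{\tau_U});\ \tau_U\le T],
$$
and $|v(Y_{\tau_U})|\le S\le\varepsilon$ on $\{\tau_U\le T\}$. $\square$

**Proposition 4.6.** *A harmonic, non-degenerate and untwisted map $\Phi$ on a domain $G$ is injective.*

*Proof. Step 1: every component moves immediately.* Fix $x\in G$ and $e\in S^1$. Subtracting a constant, assume $\Phi(x)=0$. Put
$$
v=e\cdot\Phi,\qquad \sigma=\inf\{t:v(Y_t)\ne0\}\wedge\tau_G,\qquad N=\{z\in G:\ v(z)=0,\ \mathbb P^z(\sigma=0)=1\}.
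$$
We claim that $x\in N$.

Suppose not. Then $\sigma>0$ $\mathbb P^x$-a.s., by the zero-one law. By the strong Markov property and the optional section theorem, $Y$ does not visit $N$ before $\sigma$. By (P2), there is therefore a non-constant path $\omega$ in $\{v=0\}\setminus N$.

Take three distinct points $w_1,w_2,w_3$ on $\omega$. The set $\{v\ne0\}$ is open and non-empty, and an arc does not disconnect a planar domain. So there are pairwise disjoint domains $G_i\Subset G$ which contain $w_i$ and meet $\{v\ne0\}$.

By (R), $\mathbb P^{w_i}(\sigma<\tau_{G_i})>0$. On this event $Y_\sigma\in N$ a.s., by the strong Markov property. Thus $w_i$ is joined, within $G_i\cap\{v=0\}$, to a point $z_i\in N$. In particular $z_i\notin\omega$.

Choose discs $U_i\subseteq G_i\setminus\omega$ centred at $z_i$, and apply Lemma 4.5 at $z_i$ in $U_i$. Here $v(z_i)=0$ and $S>0$ a.s. As $\varepsilon\downarrow0$, the left side of (3) tends to $1$ and the right side tends to $0$. So for small $\varepsilon$, each $U_i$ contains an $\varepsilon$-crossing through $z_i$.

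The points $z_i$ and $z_j$ are joined within $\{v=0\}\cap(G_i\cup\omega\cup G_j)$, and this set misses $U_k$. This contradicts Lemma 4.4 and proves the claim.

*Step 2: injectivity.* Suppose that $x\neq y$ and $\Phi(x)=\Phi(y)$. We may assume that this value is $0$. Put $v_e=e\cdot\Phi$, and choose disjoint discs $B,B'\Subset G$ centred at $x$ and $y$.

The variable $S_e=\sup_{t\le\tau_B}|v_e(Y_t)|$ is continuous in $e$. By Step 1 it is $\mathbb P^x$-a.s. positive for each $e$. Hence the sets $\{e:\mathbb P^x(S_e>2\varepsilon)>2/3\}$ are open and increase to $S^1$ as $\varepsilon\downarrow0$. By compactness, one value of $\varepsilon$ works for all $e$. We choose it to work for $y$ and $B'$ as well.

Under $\mathbb P^x$, stop $v_e(Y)$ at $\tau_B$ or when it leaves $(-\varepsilon,2\varepsilon)$. With probability $p>2/3$ it leaves the interval first. If it then a.s. left at $-\varepsilon$, its mean would be at most $-\varepsilon p+2\varepsilon(1-p)<0$. So it leaves at $2\varepsilon$ with positive probability. Argue in the same way with $-v_e$ under $\mathbb P^y$.

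Thus for every $e$ there is a *good pair* $(s,t)$. By this we mean the endpoints of a path $\alpha$ in $B$ from $x$ and of a path $\beta$ in $B'$ from $y$, such that
$$
v_e\circ\alpha>-\varepsilon,\qquad v_e(s)>\varepsilon,\qquad v_e\circ\beta<\varepsilon,\qquad v_e(t)<-\varepsilon. \tag{4}
$$

Let $\operatorname{Arg}(s-t)$ be a continuous argument of $s-t$ on the convex set $B\times B'$. For a good pair put
$$
\kappa(e)=\operatorname{Arg}(s-t)-\Theta(e,s,t).
$$
This is an argument of $e$. For fixed $e$, the right side is therefore constant along paths in $\{(s,t)\in B\times B':v_e(s)>v_e(t)\}$.

Any two good pairs are joined by such a path. First move $s_1$ through $x$ to $s_2$, keeping $t_1$ fixed. Then move $t_1$ through $y$ to $t_2$, keeping $s_2$ fixed. By (4), $v_e(s)>v_e(t)$ throughout. So $\kappa(e)$ does not depend on the good pair.

The conditions (4) are open in $e$, so $\kappa$ is continuous. But $S^1$ has no continuous argument. $\square$

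*Proof of Theorem 2.5.* By the Schoenflies theorem, $g$ extends to a homeomorphism of the plane which maps $D$ onto the unit disc. The image of $X$ under it is again a regular Feller diffusion. Apply Lemma 4.3, Proposition 4.6 and invariance of domain. $\square$

### Global coordinates

To let the disc exhaust the plane, we need a growth bound. For classical harmonic functions, bounds of this kind in terms of sign changes are well known (cf. [15]).

**Lemma 4.7.** *For every $R\ge1$ there is a constant $C_R$ such that*
$$
\sup_{B_R}|e\cdot\Phi|\le C_R\sup_{B_1}|e\cdot\Phi|
$$
*for all $e\in S^1$ and all harmonic untwisted maps $\Phi$ on $B_{R+5}$.*

*Proof.* For $i=1,2,3$, fix a finite $\frac1{10}$-net in the circle $|z|=R+i$. Fix three small disjoint caps of $B_1$, cut off by chords, and a point $z_i$ in the $i$-th cap.

For each of the finitely many triples $(q_1,q_2,q_3)$ of net points, one on each circle, fix pairwise disjoint domains $G_i\subseteq B_{R+4}$ with two properties:

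- $G_i\cap B_1$ is the $i$-th cap;
- $G_i$ contains the disc of radius $\frac25$ about $q_i$.

By (P1), there is $c>0$ such that, for all triples and all $i$, the process started at $z_i$ makes a circuit in $\{\frac15<|z-q_i|<\frac25\}$ before $\tau_{G_i}$ with probability at least $c$.

Let $v=e\cdot\Phi$ and $\varepsilon_0>\sup_{B_1}|v|$. Let $z\in B_R$ with $m=|v(z)|>0$. By optional stopping, there is a path $\gamma$ from $z$ to $\partial B_{R+4}$ on which $|v|>m/2$. Choose net points $q_i$ within $\frac1{10}$ of $\gamma$. Then $\gamma$ meets every circuit in each of the three annuli. With $S_i=\sup_{t\le\tau_{G_i}}|v(Y_t)|$ we get
$$
\mathbb P^{z_i}(S_i>m/2)\ge c.
$$

Consider the levels $\varepsilon=2^j\varepsilon_0\le m/2$ with $j\ge1$. At each of them, the left side of (3) for $z_i$ and $G_i$ is at least $c$. The right sides, summed over $j$, give at most $1+2=3$. So for each $i$ there are at most $3/c$ levels at which $G_i$ has no crossing through $z_i$.

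If there were more than $9/c$ levels, one of them would have crossings in all three $G_i$. The points $z_i$ and $z_j$ are joined in $B_1\setminus G_k$, where $|v|<\varepsilon$. This would contradict Lemma 4.4. Hence $m\le2^{2+9/c}\varepsilon_0$. $\square$

*Proof of Theorem 2.3.* For $n\ge2$ let $\Phi_n(x)=\mathbb E^xY_{\tau_{B_n}}$. By Theorem 2.5 this map is open on $B_n$. Therefore
$$
u\mapsto\sup_{B_1}|u\cdot(\Phi_n-\Phi_n(0))|
$$
is a norm on $\mathbb R^2$. By John's ellipse theorem, there is a symmetric positive definite $J_n$ such that $\Psi_n=J_n(\Phi_n-\Phi_n(0))$ satisfies
$$
1\le\sup_{B_1}|e\cdot\Psi_n|\le2\qquad(e\in S^1).
$$

The maps $\Psi_n$ are harmonic and untwisted. By Lemma 4.7 they are eventually bounded on each compact set. By Lemma 4.2, a subsequence converges locally uniformly to a harmonic map $\Phi$ on $\mathbb R^2$.

The limit is untwisted. It is non-degenerate, because $\Phi(0)=0$ and $\sup_{B_1}|e\cdot\Phi|\ge1$ for all $e$. By Proposition 4.6 it is injective.

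Finally, $\widehat X$ is $Y$ stopped at its first restart. By optional stopping, $\Phi(\widehat X_{t\wedge\sigma_n})$ is a martingale. $\square$

*Proof of Corollary 2.4.* We use two standard facts on Hunt processes [5, Section 3], applied up to each $\sigma_n$.

- Brackets of additive local martingales and compensators of increasing additive functionals have additive versions that do not depend on the starting point.
- If $H'$ and $H$ are continuous additive functionals, $H$ is increasing and $dH'\ll dH$, then $dH'=g(X)\,dH$ for a measurable function $g$ (Motoo's theorem).

Let $M=\Phi(\widehat X)$ and $\widetilde C^{jk}=\langle M^j,M^k\rangle$. Let $\widetilde A$ be the compensator of $1_{\{t\ge\zeta^\Delta\}}$. It is continuous, because Feller processes are quasi-left-continuous. Put $H=\widetilde A+\widetilde C^{11}+\widetilde C^{22}$.

By (P2), the Markov property and the injectivity of $\Phi$, the process $M$ is not constant on any interval before $\zeta$. So $H$ is strictly increasing there.

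Motoo's theorem gives $d\widetilde A=a(\Phi(X))\,dH$ and $d\widetilde C=Q(\Phi(X))\,dH$. The constraints on $a$ and $Q$ hold $dH$-a.e., and we redefine the functions on the set where they fail. The continuous time change $H^{-1}$ preserves local martingales and yields the stated characteristics. $\square$

### Dimension three

The last proof uses chains of linked rings along which the process moves very fast. Interlocking, highly conducting rings were used by Briane, Milton and Nesi [4] to reverse the sign of a Jacobian in three-dimensional conductivity.

*Proof of Theorem 2.6.* Let $I=[0,1]\times\{(0,0)\}$, and let $(f_j)$ be dense in the unit ball of $C_0(\mathbb R^3)$. We construct smooth elliptic operators $L_k$, with semigroups $P^k_t$ and laws $\mathbb P^x_k$. We start from $L_0=\frac12\Delta$, and $L_k$ will differ from $L_{k-1}$ only on a compact set $N_k$. The sets $I,N_1,N_2,\dots$ will be pairwise disjoint.

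*Step 1: the $k$-th chain.* Take a translate of $I$ by a vector of length at most $1/k$ which misses $I\cup N_1\cup\dots\cup N_{k-1}$. Along it, from end to end, place $n_k$ disjoint round circles of a small radius $\rho_k\le1/k$, such that consecutive circles have linking number $\pm1$. Let $N_k$ be a union of disjoint closed tubes around them, each of diameter at most $4\rho_k$.

Near $N_k$ the operator $L_{k-1}$ equals $\frac12\Delta$, so the circles are polar for it. By Dini's theorem on $\partial N_k$ and the strong Markov property, there is a union $N_k'$ of thinner closed tubes with
$$
\mathbb P^x_{k-1}(T_{N_k'}\le k)\le2^{-k}\qquad\text{for all }x\notin\operatorname{int}N_k. \tag{5}
$$

In each tube use cylindrical coordinates $(r,z,\theta)$ about the axis of its circle. Put
$$
L_k=\tfrac12\Delta+\tfrac12K^2\chi(r,z)^2\,\partial_\theta^2,
$$
where $\chi$ is smooth, supported in $N_k'$ and positive on the circle.

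Until the exit from the tube, $(r,z)$ moves as it does for Brownian motion. Given this motion, the increment of $\theta$ is Gaussian with variance at least $K^2\int\chi^2\,dt$. So we can take $K$ so large that, for any two starting points on the same circle,
$$
\text{the exit laws from the tube differ by at most }\frac1{k\,n_k}\text{ in total variation norm.} \tag{6}
$$

*Step 2: the limit.* By (5), for $x\notin\operatorname{int}N_k$ the laws $\mathbb P_k^x$ and $\mathbb P_{k-1}^x$ on $[0,k]$ differ by at most $2^{1-k}$ in total variation norm.

From $x\in N_k$, the $L_k$-diffusion reaches $\partial N_k$ within distance $4\rho_k$ and in mean time $O(\rho_k^2)$, whatever the value of $K$. The function $(t,x)\mapsto P^{k-1}_tf_j(x)$ is uniformly continuous on $[0,k]\times\mathbb R^3$. By the strong Markov property, we can therefore fix $\rho_k$ so small, before the other choices, that
$$
\|P^k_tf_j-P^{k-1}_tf_j\|_\infty\le2^{2-k}\qquad(j\le k,\ t\le k).
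$$
Hence the semigroups converge strongly, locally uniformly in $t$, to a Feller semigroup.

Each $x$ lies in at most one $N_k$. So $\mathbb P^x_k$ converges in total variation on bounded time intervals. The limit process $X$ is therefore conservative and continuous, and $\mathbb P^x(X_t\in I)=0$ for $t>0$.

Off $I$, the process $X$ is locally a smooth elliptic diffusion. A segment does not disconnect a domain in $\mathbb R^3$. So the support theorem for elliptic diffusions gives (R).

*Step 3: no coordinates.* Suppose that $\Phi$ is continuous and injective on $U$, and that $\Phi(X)$ is a local martingale on $[0,\tau_U)$ for all starting points in $U$. We may assume that $U$ is a ball about $0$ and that $|\Phi|\le1$.

By optional stopping and (6), every circle $\Gamma$ of the $k$-th chain whose tube lies in $U$ satisfies
$$
\operatorname{diam}\Phi(\Gamma)\le\frac1{k\,n_k}.
$$

Let $\Gamma,\Gamma'$ be consecutive circles in $U$. The set $\Phi(U)$ is open and contractible. By the Mayer–Vietoris sequence, the inclusion of $\Phi(U)\setminus\Phi(\Gamma')$ in $\mathbb R^3\setminus\Phi(\Gamma')$ is an isomorphism on $H_1$. So $\Phi(\Gamma)$ cannot be contracted in the complement of $\Phi(\Gamma')$. In particular, the convex hull of $\Phi(\Gamma)$ meets $\Phi(\Gamma')$, and
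$$
\operatorname{dist}(\Phi(\Gamma),\Phi(\Gamma'))\le\operatorname{diam}\Phi(\Gamma).
$$

Fix $p\in I\cap U$ with $p\ne0$. For large $k$, a part of the $k$-th chain runs inside $U$ from a point $x_k$ to a point $y_k$, where $x_k\to0$ and $y_k\to p$. Summing along it gives $|\Phi(x_k)-\Phi(y_k)|\le2/k$. Hence $\Phi(0)=\Phi(p)$, a contradiction. $\square$

## References

[1] Alessandrini, G. and Nesi, V. (2001). Univalent σ-harmonic mappings. *Arch. Ration. Mech. Anal.* **158**, 155–171.

[2] Bauman, P., Marini, A. and Nesi, V. (2001). Univalent solutions of an elliptic system of partial differential equations arising in homogenization. *Indiana Univ. Math. J.* **50**, 747–757.

[3] Bony, J.-M. (1967). Détermination des axiomatiques de théorie du potentiel dont les fonctions harmoniques sont différentiables. *Ann. Inst. Fourier* **17**, 353–382.

[4] Briane, M., Milton, G. W. and Nesi, V. (2004). Change of sign of the corrector's determinant for homogenization in three-dimensional conductivity. *Arch. Ration. Mech. Anal.* **173**, 133–150.

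[5] Çinlar, E., Jacod, J., Protter, P. and Sharpe, M. J. (1980). Semimartingales and Markov processes. *Z. Wahrsch. Verw. Gebiete* **54**, 161–219.

[6] Duren, P. (2004). *Harmonic Mappings in the Plane.* Cambridge University Press.

[7] Ethier, S. N. and Kurtz, T. G. (1986). *Markov Processes: Characterization and Convergence.* Wiley.

[8] Fabes, E. B., Kenig, C. E. and Serapioni, R. P. (1982). The local regularity of solutions of degenerate elliptic equations. *Comm. Partial Differential Equations* **7**, 77–116.

[9] Floater, M. S. (2003). One-to-one piecewise linear mappings over triangulations. *Math. Comp.* **72**, 685–696.

[10] Ikeda, N., Nagasawa, M. and Watanabe, S. (1966). A construction of Markov processes by piecing out. *Proc. Japan Acad.* **42**, 370–375.

[11] Itô, K. and McKean, H. P. (1965). *Diffusion Processes and their Sample Paths.* Springer.

[12] Kallsen, J. and Krühner, P. (2020). On uniqueness of solutions to martingale problems — counterexamples and sufficient criteria. *Electron. J. Probab.* **25**, 1–33.

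[13] Loeb, P. A. and Walsh, B. (1965). The equivalence of Harnack's principle and Harnack's inequality in the axiomatic system of Brelot. *Ann. Inst. Fourier* **15**, 597–600.

[14] Meyer, P.-A. (1975). Renaissance, recollements, mélanges, ralentissement de processus de Markov. *Ann. Inst. Fourier* **25**, 465–497.

[15] Nazarov, F., Polterovich, L. and Sodin, M. (2005). Sign and area in nodal geometry of Laplace eigenfunctions. *Amer. J. Math.* **127**, 879–910.

[16] Schnurr, A. The fourth characteristic of a semimartingale. arXiv:1709.06756.

[17] Skorokhod, A. V. (1966). On the local structure of continuous Markov processes. *Theory Probab. Appl.* **11**, 336–372.

[18] Sturm, K.-T. (1996). Analysis on local Dirichlet spaces III. The parabolic Harnack inequality. *J. Math. Pures Appl.* **75**, 273–297.

[19] Tutte, W. T. (1963). How to draw a graph. *Proc. London Math. Soc.* **13**, 743–767.
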